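\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,xcolor,hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ATam}{\mathsf{ATam}}
\newcommand{\CTam}{\mathsf{CTam}}
\newcommand{\Nak}{\mathsf{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{Maximal Green Sequences on Cactus Quivers}
\author{Claude}
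\date{Autonomous unpublished manuscript}

\begin{abstract}
Barkley and Defant showed that the lengths of the maximal green sequences for the completed path algebra of the oriented $n$-cycle form the interval $[2n-1,\binom{n+1}{2}]$. We consider all finite-dimensional algebras whose bricks are thin and whose quivers have only oriented cycles. We prove that the lengths form an interval whose upper endpoint is the largest number of bricks that survive when one arrow is deleted from each cycle. Neither hypothesis can be dropped from this formula. When no nonzero path enters or leaves a cycle, we find the lower endpoint as well. This determines all lengths for every Nakayama algebra and every Brauer tree algebra. We also classify the quivers whose completed path algebras have maximal green sequences, and we compute the minimum length for each. Finally, we count the shortest maximal chains in the cyclic and affine Tamari lattices. The answer is $n$ times the number of pairs of sylvester-congruent permutations of $n-1$ letters, which exceeds the value $n!$ suggested by Barkley and Defant for every $n\geq 4$.
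\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{maximal green sequence} for an algebra $\Lambda$ is a finite maximal chain in its lattice of torsion classes. These sequences originate in Keller's work on quantum dilogarithm identities (see \cite{KellerSurvey}), and the set $\Gamma(\Lambda)$ of their lengths has been studied since the work of Br\"ustle, Dupont, and P\'erotin \cite{BDP}. Oriented cycles in the quiver affect both ends of this set: they force a sequence to use some nonsimple bricks, and they prevent it from using all bricks.

Let $\Nak(n,\ell)$ be the path algebra of the oriented $n$-cycle modulo the paths of length $\ell$. Barkley and Defant \cite{BD} identified the lattices of torsion classes of $\Nak(n,n)$ and $\Nak(n,n-1)$ with their \emph{cyclic Tamari lattice} $\CTam$ and \emph{affine Tamari lattice} $\ATam$. Results of Apruzzese and Igusa \cite{AI}, of Garver, McConville, and Serhiyenko \cite{GMS}, and of Garver and McConville \cite{GM} give $\Gamma(\Nak(n,n-1))=[2n-2,\binom{n+1}{2}-1]$. Barkley and Defant proved that $\Gamma(\Nak(n,n))=[2n-1,\binom{n+1}{2}]$, which also settles the completed path algebra of the cycle. For other cyclic Nakayama algebras, Gorsky and Williams \cite{GW} showed that $\Gamma(\Lambda)$ is an interval, but as far as we know, its endpoints had not been found. In this article, we allow both arbitrary relations on the cycle and arbitrarily many cycles. Here is an outline of the article and its results.

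\cref{sec:prelim} recalls the description of maximal green sequences by bricks and introduces \emph{thin cactus algebras}: every cycle of the quiver is oriented, and every brick has dimension at most $1$ at each vertex. This class contains all Nakayama algebras, all Brauer tree algebras, and the preprojective and cluster-tilted algebras of type $A$. It is closed under connected quotients.

\cref{sec:longest} contains our main result (\cref{thm:max}). For every thin cactus algebra, $\Gamma(\Lambda)$ is an interval, and a longest maximal green sequence is obtained by deleting one arrow from each cycle and using all surviving bricks. The statement is modeled on a conjecture of Igusa and Todorov \cite{Igusa,Nasr} about a different class, the cluster-tilted algebras of Dynkin type. The difficulty is that a maximal green sequence can use every arrow of a cycle. We therefore prove a stronger statement for log-supermodular weights, using a symmetrization in the spirit of Zykov's proof of Tur\'an's theorem \cite{Zykov}.

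In \cref{sec:shortest}, we find the minimum length when no nonzero path enters or leaves a cycle (\cref{thm:min}). The formula resembles that of Cormier, Dillery, Resh, Serhiyenko, and Whelan for quivers of mutation type $A$ \cite{CDRSW}. In particular, if $\Lambda$ is any Nakayama algebra with Kupisch series $(c_i)_{i\in\ZZ/n\ZZ}$, then (\cref{cor:Nakayama})
\[\Gamma(\Lambda)=\Big[\,n-1+\min\{n,c_1,\ldots,c_n\},\ \max_{j}\sum_{i=1}^n\min\{i,c_{j-i}\}\Big].\]
We also determine $\Gamma(\Lambda)$ for every Brauer tree algebra (\cref{cor:Brauer}); the theorem of Barkley and Defant is the case of a star.

In \cref{sec:completed}, we replace the oriented cycle by an arbitrary quiver with $n$ vertices and $c$ strongly connected components. We decide when its completed path algebra has a maximal green sequence, and we show that the minimum length is then $2n-c$ (\cref{thm:completed}).

\cref{sec:counting} counts the shortest maximal chains of $\CTam$ and $\ATam$ (\cref{thm:count}). For $n=2,3,4,5,6$, there are $2,6,32,260,3024$ of them, so the formula $n!$ suggested in \cite[Section~10.3]{BD} fails. \cref{sec:future} lists some problems that we leave open.

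\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\Bbbk$. An \emph{algebra} is either $\Bbbk Q/I$ for a finite quiver $Q$ and an admissible ideal $I$, or a completed path algebra. Modules are finite-dimensional nilpotent representations, considered up to isomorphism. The simple module at a vertex $e$ is $S_e$. A \dfn{brick} is a module with endomorphism ring $\Bbbk$. A module is \dfn{thin} if it has dimension at most $1$ at each vertex. For the cycle with arrows $i\to i+1$, we write $M_{a,b}$ for the uniserial module with composition factors $S_a,\ldots,S_{b-1}$ from top to socle.

\subsection{Maximal Green Sequences}

Each cover relation $\cT\lessdot\cT'$ of torsion classes is labeled by a brick $M$. Every proper quotient of $M$ lies in $\cT$, every module in $\cT'\setminus\cT$ surjects onto $M$, and $\cT'$ is the closure of $\cT\cup\{M\}$ under extensions \cite{BCZ,DIRRT}.

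An \dfn{ordered set} of bricks is a finite set $X$ of bricks with a total order $\preceq$ such that $\Hom(M,N)\neq0$ implies $M\preceq N$. The following description is due to Igusa \cite{Igusa} and Demonet \cite[Theorem~A.3]{KellerSurvey}; see \cite{LiLiu} for abelian length categories.

\begin{proposition}\label{prop:complete}
For an ordered set $X$ of bricks, the following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item $X$ is the list of labels of a (unique) maximal green sequence, read from the top down.
\item No further brick can be inserted into $X$ so as to give an ordered set.
\item Every module has a filtration $0=N_0\subset\cdots\subset N_r$ whose factors lie in $X$ and satisfy $N_1/N_0\succeq\cdots\succeq N_r/N_{r-1}$.
\end{enumerate}
\end{proposition}

We call such a set \dfn{complete}. By (c), a complete set contains every simple module. Also by (c), its members lying in a subcategory closed under subquotients and direct sums form a complete set for that subcategory; we call this \dfn{restriction}. If there are only finitely many bricks, then (b) shows that $\max\Gamma(\Lambda)$ is the largest size of an ordered set. Finally, a brick $N\notin X$ cannot be inserted if there are nonzero maps $M'\to N\to M$ with $M\preceq M'$ in $X$.

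The next proof uses the polygon argument of Garver and McConville \cite{GM}.

\begin{lemma}\label{lem:nogap}
If a finite-dimensional algebra $\Lambda$ has finitely many bricks, all of them thin, then $\Gamma(\Lambda)$ is an interval of integers.
\end{lemma}
\begin{proof}
By \cite[Section~4]{DIRRT}, the lattice of torsion classes is finite and polygonal. Moreover, each polygon has two Hom-orthogonal bricks $M,N$ that label the two end edges of each side, and all its other labels are filtered by $M$ and $N$. By thinness, these other labels are extensions of one of $M,N$ by the other. Those on a given side are extensions in the same direction, since the labels of that side form an ordered set. The relevant $\Ext^1$ space has dimension at most $1$, as there would otherwise be infinitely many bricks. Thus, each side has length $2$ or $3$. Any two maximal chains of a finite polygonal lattice are connected by moves that exchange the two sides of a polygon \cite[Lemma~9-6.3]{Reading}, and each move changes the length by at most $1$.
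\end{proof}

\subsection{Thin Cactus Algebras}

\begin{definition}
A \dfn{cactus} is a connected quiver in which every cycle of the underlying multigraph is oriented. A \dfn{cut} of a cactus is a set consisting of one arrow from each cycle. A \dfn{thin cactus algebra} is a finite-dimensional algebra $\Lambda$ whose quiver is a cactus and whose bricks are thin. For a cut $C$, let $b_\Lambda(C)$ be the number of bricks on which every arrow of $C$ acts as zero.
\end{definition}

The blocks of a cactus are oriented cycles and single arrows, so cuts are the complements of spanning trees. Between two given vertices, there is at most one directed path without repeated vertices.

Let $\Lambda$ be a thin cactus algebra, and let $\overline\Lambda$ be its quotient by all closed paths of positive length. These paths act as zero on thin modules, so $\Lambda$ and $\overline\Lambda$ have the same bricks, and $\Gamma(\Lambda)=\Gamma(\overline\Lambda)$. The algebra $\overline\Lambda$ is monomial, and its quiver has no loops. It has no hereditary quotient of type $D_4$, since such a quotient has a brick that is not thin. Hence, each vertex has at most two incoming and at most two outgoing arrows, and the nonzero paths of length $2$ through it form a partial matching between them. We can therefore distribute the arrows at each vertex between two \dfn{sides}, called $+$ and $-$, so that matched arrows lie on different sides and
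\begin{equation}\label{eq:sides}
\text{each side has at most one incoming arrow and at most one outgoing arrow.}
\end{equation}

\subsection{Walks}

The following formalism goes back to Butler and Ringel \cite{BR}. A \dfn{sided cactus} is a cactus $Q$ without loops, together with sides satisfying \eqref{eq:sides}. A \dfn{walk} is a path in the underlying graph, without repeated vertices, whose two arrows at each interior vertex lie on different sides. We identify a walk with its reverse, and we allow a single vertex. Let $\cW(Q)$ be the set of walks.

A \dfn{half-walk} on a given side of a vertex $e$ is a walk that starts at $e$ and either is trivial (denoted $\varnothing$) or has its first arrow on that side. Reading from $e$, record $-1$ for each arrow traversed forward and $+1$ for each arrow traversed backward, and finish with $0$. By \eqref{eq:sides}, this word determines the half-walk. We order the half-walks on each side lexicographically. A walk through $e$ is a pair $(L,R)$ of half-walks on the sides $+$ and $-$ of $e$.

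For distinct walks $P,P'$, we write $P\to P'$ if they have a common vertex at which $P=(L,R)$ and $P'=(L',R')$ with $L\leq L'$ and $R\leq R'$. By looking at the first letters in which the words differ, we see that this is equivalent to the following condition:
\begin{equation}\label{eq:hom}
\parbox{0.82\linewidth}{there is a common subwalk $S$ such that the arrows of $P$ adjoining $S$ point away from $S$, while the arrows of $P'$ adjoining $S$ point toward $S$.}
\end{equation}
An \dfn{ordered set} of walks is a set of walks with a total order in which $P\to P'$ implies $P\prec P'$.

Now let $Q$ be the sided cactus of $\overline\Lambda$. A \dfn{string} is a walk none of whose directed subpaths is zero in $\overline\Lambda$. Placing $\Bbbk$ at the vertices of a string and identity maps on its arrows yields a brick. Every brick arises in this way. Indeed, the arrows acting nontrivially on a thin brick form a tree, and any two of them at a common vertex lie on different sides. In particular, there are finitely many bricks. Condition \eqref{eq:hom} says that $S$ is a quotient of $P$ and a submodule of $P'$. Hence, distinct strings satisfy $P\to P'$ if and only if $\Hom(P,P')\neq0$.

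\section{Longest Maximal Green Sequences}\label{sec:longest}

Until \cref{thm:max}, we fix a sided cactus $Q$ and an ordered set $X$ of walks.

\subsection{Runs and Weights}

A \dfn{run} of a walk is a maximal directed subpath of positive length.

\begin{lemma}\label{lem:runs}
If a proper initial subpath of a run of $P$ (possibly a single vertex) is a proper terminal subpath of a run of $P'$, then $P\to P'$.
\end{lemma}
\begin{proof}
This subpath satisfies \eqref{eq:hom}. Its first vertex has an incoming arrow in $P'$ but not in $P$, so $P\neq P'$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\gamma$ be a cycle of $Q$ that contains every run using one of its arrows. Then some arrow of $\gamma$ is used by no member of $X$.
\end{lemma}
\begin{proof}
Suppose otherwise. Among the runs of members of $X$ that lie in $\gamma$, consider the inclusion-maximal ones. Let $E$ be one of them, and let $E'$ be one that contains the arrow of $\gamma$ entering the first vertex of $E$. By the maximality of $E$, the run $E'$ ends before $E$ does. \cref{lem:runs} shows that the member of $X$ containing $E'$ is strictly later than the member containing $E$. This step can be repeated forever, although $X$ is finite.
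\end{proof}

\begin{definition}
A function $w\colon\cW(Q)\to\mathbb R_{>0}$ is \dfn{log-supermodular} if, at every vertex,
\[w(L,R)\,w(L',R')\geq w(L,R')\,w(L',R)\]
whenever $L<L'$, $R<R'$, and all four pairs are walks. We extend $w$ additively to sets.
\end{definition}

We fix a log-supermodular function $w$.

\subsection{Pendant Pieces}

A \dfn{pendant piece} at a vertex $e$ is a set $D$ of vertices of one of the following two kinds.
\begin{enumerate}[(i)]
\item $D=\{x\}$, where $x$ is incident to just one arrow, and this arrow lies on side $+$ of $e$.
\item $D\cup\{e\}$ is the vertex set of a cycle $\gamma=(e\to x_1\to\cdots\to x_k\to e)$, no arrow outside $\gamma$ meets $D$, and both arrows of $\gamma$ at $e$ lie on side $+$.
\end{enumerate}
A \dfn{row} is a half-walk on side $+$ of $e$ that stays in $D\cup\{e\}$. A \dfn{column} is any half-walk on side $-$ of $e$. Every row and column together form a walk. If $A$ and $B$ are nonempty sets of rows, with every row of $A$ below every row of $B$, then log-supermodularity implies that
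\begin{equation}\label{eq:ratio}
w(B,R)/w(A,R)\text{ is a weakly increasing function of the column }R.
\end{equation}
A \dfn{staircase} is a sequence $(L_1,R_1),\ldots,(L_m,R_m)$ with $L_1>\cdots>L_m$ and $R_1\leq\cdots\leq R_m$.

\begin{lemma}\label{lem:staircase}
If the rows of a staircase lie in a set $W$ of rows, then $\sum_i w(L_i,R_i)/w(W,R_i)\leq1$.
\end{lemma}
\begin{proof}
Let $p_i$ (respectively, $q_i$) be the fraction of $w(W,R_i)$ contributed by the rows weakly (respectively, strictly) below $L_i$. The sum is $\sum_i(p_i-q_i)$, and \eqref{eq:ratio} gives $p_{i+1}\leq q_i$.
\end{proof}

Let $Y$ be the set of members of $X$ that consist of a row and a column. A \dfn{descent} is a sequence $P_1\succ\cdots\succ P_m$ in $Y$ whose columns weakly increase. Since $X$ is ordered, every descent is a staircase. The next lemma decides where a pendant cycle should be cut.

\begin{lemma}\label{lem:window}
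There is a set $C_0$, empty in case \textup{(i)} and consisting of one arrow of $\gamma$ in case \textup{(ii)}, with the following properties. No member of $X$ contained in $D$ uses $C_0$, and if $W$ is the set of rows avoiding $C_0$, then every descent $(L_1,R_1),\ldots,(L_m,R_m)$ satisfies
\begin{equation}\label{eq:descent}
\sum_{i=1}^m \frac{w(L_i,R_i)}{w(W,R_i)}\leq1.
\end{equation}
\end{lemma}
\begin{proof}
Case (i) is \cref{lem:staircase}, so consider case (ii). Let $u_0,\ldots,u_r$ be the arrows of $\gamma$ that are not used by any member of $X$ contained in $D$, listed in order starting from $e$. In particular, $u_0$ and $u_r$ are the arrows at $e$. For $1\leq j\leq r$, let $\sigma_j$ be the segment of $\gamma$ between $u_{j-1}$ and $u_j$. Let $O_j$ be the set of rows that are directed paths from $e$ to $\sigma_j$, and let $I_j$ be the set of rows that are directed paths from $\sigma_j$ to $e$. Some of these sets may be empty. The rows are ordered as
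\[O_r<\cdots<O_1<\varnothing<I_r<\cdots<I_1,\]
and the rows avoiding $u_t$ form the interval
\[W_t=O_t\cup\cdots\cup O_1\cup\{\varnothing\}\cup I_r\cup\cdots\cup I_{t+1}.\]
Write $f_t(R)=w(W_t,R)$. We proceed in three steps.

\medskip
\noindent{\bf Step 1.} We show that
\begin{equation}\label{eq:K}
\text{if $P,P'\in Y$ have rows in $I_j$ and $O_{j'}$, respectively, and $j\leq j'$, then $P\prec P'$.}
\end{equation}
Suppose the row of $P$ is directed from $x_q$ to $e$ and the row of $P'$ is directed from $e$ to $x_p$. If $q\leq p$, then \cref{lem:runs} applies. Otherwise, $x_p$ and $x_q$ lie in the same segment, so the arrows between them are covered by members of $X$ contained in $D$. Take a minimal covering family $E_1,\ldots,E_h$, listed in order along $\gamma$. Both the initial and the terminal vertices of these paths strictly increase, and consecutive paths meet. \cref{lem:runs} gives $P\to E_h\to\cdots\to E_1\to P'$.

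\medskip
\noindent{\bf Step 2.} We choose $t$; the set $C_0$ will be $\{u_t\}$. Let $a\in[0,r]$ be the largest index such that $Y$ uses no row in $I_1\cup\cdots\cup I_a$. Let $b\in[0,r]$ be the smallest index such that $Y$ uses no row in $O_{b+1}\cup\cdots\cup O_r$. If $a\geq b$, then all rows used by $Y$ lie in $W_a$, and $t=a$ works by \cref{lem:staircase}. Assume $a<b$.

For $a<j\leq b$, let $\lambda_j$ be the largest column of a member of $Y$ with row in $I_1\cup\cdots\cup I_j$, and let $\rho_j$ be the smallest column of a member of $Y$ with row in $O_j\cup\cdots\cup O_r$. Both are weakly increasing in $j$. Moreover, $\lambda_j<\rho_j$, since otherwise the second member would precede the first, contrary to \eqref{eq:K}. Define
\[\Delta_j(t)=\frac{w(O_j,\rho_j)}{f_t(\rho_j)}-\frac{w(I_j,\lambda_j)}{f_t(\lambda_j)}.\]
Let $t\in[a,b]$ be the largest index such that
\begin{equation}\label{eq:left}
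\sum_{s<j\leq t}\Delta_j(t)\geq0\quad\text{for all }a\leq s<t;
\end{equation}
the index $a$ satisfies this condition vacuously. We claim that
\begin{equation}\label{eq:right}
\sum_{t<j\leq s}\Delta_j(t)\leq0\quad\text{for all }t<s\leq b.
\end{equation}
If not, let $t'$ be the smallest $s$ for which \eqref{eq:right} fails. Then $\sum_{s<j\leq t'}\Delta_j(t)\geq0$ for all $a\leq s<t'$. The function $g=f_t/f_{t'}$ is weakly increasing: divide its numerator and denominator by $w(W_t\cap W_{t'},R)$, and apply \eqref{eq:ratio}. Since $\lambda_j<\rho_j$, we get $\Delta_j(t')\geq g(\lambda_j)\Delta_j(t)$. The multipliers $g(\lambda_j)$ are positive and weakly increasing in $j$, so summation by parts gives $\sum_{s<j\leq t'}\Delta_j(t')\geq0$ for all $a\leq s<t'$. This contradicts the maximality of $t$.

\medskip
\noindent{\bf Step 3.} We verify \eqref{eq:descent} for a descent with terms $P_i=(L_i,R_i)$. If all of its rows lie in $W_t$, we use \cref{lem:staircase}. Otherwise, $L_1$ lies above $W_t$ or $L_m$ lies below $W_t$.

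Suppose $L_1\in I_{s+1}$ with $a\leq s<t$. By \eqref{eq:K}, no $L_i$ lies in $O_{s+1}\cup\cdots\cup O_r$. Also, every $R_i$ is less than $\rho_{s+1}$. Indeed, if $R_i\geq\rho_{s+1}$, then the member $P$ of $Y$ defining $\rho_{s+1}$ would satisfy $P\prec P_i\preceq P_1\prec P$. A term with row in $I_j$, where $s<j\leq t$, has column at most $\lambda_j$. By \eqref{eq:ratio} and \eqref{eq:left}, these terms contribute at most
\[\sum_{s<j\leq t}\frac{w(I_j,\lambda_j)}{f_t(\lambda_j)}\leq\sum_{s<j\leq t}\frac{w(O_j,\rho_j)}{f_t(\rho_j)}.\]
Delete them, and append the pairs $(L,\rho_j)$ for $s<j\leq t$ and $L\in O_j$, in decreasing order of $L$. The sum has not decreased, and the result is a staircase with rows in $W_t$. Hence, the sum is at most $1$.

Now suppose $L_m\in O_s$ with $t<s\leq b$. By the symmetric argument, no $L_i$ lies in $I_1\cup\cdots\cup I_s$, and every $R_i$ is greater than $\lambda_s$. By \eqref{eq:ratio} and \eqref{eq:right}, the terms with rows below $W_t$ contribute at most
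\[\sum_{t<j\leq s}\frac{w(O_j,\rho_j)}{f_t(\rho_j)}\leq\sum_{t<j\leq s}\frac{w(I_j,\lambda_j)}{f_t(\lambda_j)}.\]
Delete them, and prepend the pairs $(L,\lambda_j)$ for $t<j\leq s$ and $L\in I_j$. We again obtain a staircase with rows in $W_t$, and \cref{lem:staircase} finishes the proof.
\end{proof}

Let $Q'$ be obtained from $Q$ by deleting a pendant piece $D$. For a walk meeting $Q'$, or a half-walk based at a vertex of $Q'$, let $\pi$ be the operation of deleting its vertices in $D$. This operation weakly preserves the order of half-walks. Indeed, at the moment when a half-walk could leave $e$ on side $+$, it replaces the next letter by a final $0$; it does so for all letters in case (ii), and for one of the letters $\pm1$ in case (i).

\subsection{The Maximum Length}

\begin{proposition}\label{prop:weighted}
For every sided cactus $Q$, ordered set $X$ of walks, and log-supermodular function $w$, there is a cut $C$ such that $w(X)\leq w(\cW(Q\setminus C))$.
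\end{proposition}
\begin{proof}
We induct on the number of arrows; the case of a single vertex is trivial. Choose a block of $Q$ that meets the other blocks in at most one vertex, and call that vertex $e$ (if there is only one block, $e$ is arbitrary). Suppose this block is a cycle whose arrows at $e$ lie on different sides. By \eqref{eq:sides}, no run can enter or leave the cycle. We then delete an unused arrow provided by \cref{lem:cover} and apply induction.

In all other cases, after renaming the sides of $e$, we have a pendant piece $D$. Take $C_0$ and $W$ from \cref{lem:window}. For a walk $P$ of $Q'$, let $w'(P)$ be the total weight of the walks in $\pi^{-1}(P)$ that avoid $C_0$. Thus, $w'(\varnothing,R)=w(W,R)$ for each column $R$, and $w'$ agrees with $w$ on the other walks. At any vertex of $Q'$, the value $w'(A,B)$ is the sum of $w(\tilde A,\tilde B)$ over all $\tilde A\in\pi^{-1}(A)$ and $\tilde B\in\pi^{-1}(B)$ avoiding $C_0$. Since $\pi$ preserves order, summing the inequalities for $w$ shows that $w'$ is log-supermodular.

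Next, we select representatives from $Y$ by the argument of Mirsky \cite{Mirsky}. For $P=(L,R)\in Y$, let $p(P)=w(P)/w(W,R)$, and let $h(P)$ be the largest sum of $p$ along a descent ending at $P$. By \eqref{eq:descent}, the interval $J_P=(h(P)-p(P),h(P)]$ lies in $(0,1]$. If $P,P'$ is a descent, then $J_P$ and $J_{P'}$ are disjoint. Hence, for each $\xi\in(0,1]$, the members of $Y_\xi=\{P\in Y\mid\xi\in J_P\}$ have distinct columns, and $\prec$ lists them in increasing order of column. Because
\[\int_0^1 w'(\pi(Y_\xi))\,d\xi=\sum_{P=(L,R)\in Y}p(P)\,w(W,R)=w(Y),\]
we can fix $\xi$ with $w'(\pi(Y_\xi))\geq w(Y)$.

Let $X_D$ be the set of members of $X$ contained in $D$. The map $\pi$ is injective on $(X\setminus(X_D\cup Y))\cup Y_\xi$. Let $X'$ be its image, with the inherited total order. We claim that $X'$ is an ordered set. Suppose $\pi(P)\to\pi(P')$, as witnessed at a vertex $v$ of $Q'$. If the same two inequalities hold for the half-walks of $P$ and $P'$ at $v$, then $P\prec P'$. Otherwise, on one side of $v$, the half-walks of $P$ and $P'$ are distinct but have the same image under $\pi$. In this case, $P$ and $P'$ both lie in $Y_\xi$, and they agree between $e$ and $v$. The inequality on the other side of $v$ says that the column of $P$ is less than that of $P'$. Again, $P\prec P'$.

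By induction, $Q'$ has a cut $C'$ with $w'(X')\leq w'(\cW(Q'\setminus C'))$. Then $C=C'\cup C_0$ is a cut of $Q$. The members of $X_D$ avoid $C$, so
\[w(X)\leq w(X_D)+w'(X')\leq w(X_D)+w'(\cW(Q'\setminus C'))\leq w(\cW(Q\setminus C)).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:tree}
If $Q$ is a tree, then $\cW(Q)$ can be made into an ordered set.
\end{lemma}
\begin{proof}
Take a pendant piece $D=\{x\}$, and order $\cW(Q')$ by induction. Replace each walk $(\varnothing,R)$ by its two preimages under $\pi$, listed in increasing order of row. Put the trivial walk at $x$ first if $x$ is a sink and last if $x$ is a source. A relation $P\to P'$ between other walks is witnessed at a vertex of $Q'$, so it is respected because $\pi$ preserves order.
\end{proof}

\begin{theorem}\label{thm:max}
If $\Lambda$ is a thin cactus algebra, then $\Gamma(\Lambda)$ is an interval of integers, and
\[\max\Gamma(\Lambda)=\max_{C}b_\Lambda(C),\]
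where $C$ ranges over the cuts of the quiver of $\Lambda$.
\end{theorem}
\begin{proof}
We may assume $\Lambda=\overline\Lambda$. \cref{lem:nogap} shows that $\Gamma(\Lambda)$ is an interval. By \cref{lem:tree}, the strings avoiding a cut $C$ form an ordered set, so $\max\Gamma(\Lambda)\geq b_\Lambda(C)$.

For the reverse inequality, let $z(P)$ be the number of directed subpaths of a walk $P$ that are zero in $\Lambda$. For $0<\epsilon<1$, we claim that $w(P)=\epsilon^{z(P)}$ is log-supermodular. At a vertex $e$, the number $z(L,R)$ is $z(L)+z(R)$ plus one indicator function for each zero path that is a walk with $e$ in its interior. A walk through $e$ contains such a path exactly when one specified half-walk begins with a prescribed number of letters $+1$ and the other begins with a prescribed number of letters $-1$. The indicator is therefore the product of an increasing function of one half-walk and a decreasing function of the other. It follows that
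\[z(L,R)+z(L',R')\leq z(L,R')+z(L',R)\]
for $L<L'$ and $R<R'$, which proves the claim.

If $X$ is an ordered set of strings, then \cref{prop:weighted} yields
\[|X|=w(X)\leq\max_C b_\Lambda(C)+\epsilon|\cW(Q)|.\]
Now let $\epsilon\to0$.
\end{proof}

\begin{example}
Both hypotheses in \cref{thm:max} are needed. In each of the following algebras, every spanning tree of the quiver supports at most $6$ bricks, yet there is an ordered set of $7$ bricks. We denote a uniserial module by its vertices from top to socle.

The cactus $1\to2\rightleftarrows3$, with the path $3\to2\to3$ set to zero, has a brick that is not thin. It has the ordered set
\[2\prec32\prec1232\prec3\prec123\prec12\prec1.\]
The quiver with arrows $1\to2$, $2\to3$, $1\to3$, with the path $1\to2\to3$ set to zero, has only thin bricks but is not a cactus. It has the ordered set
\[3\prec23\prec2\prec(2\leftarrow1\to3)\prec12\prec13\prec1.\]
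\end{example}

\section{Shortest Maximal Green Sequences}\label{sec:shortest}

We begin with a single cycle.

\begin{lemma}\label{lem:cycle}
Let $\Lambda$ be a quotient of $\Nak(d,d)$ by paths of positive length, and let $\ell$ be the smallest length of a zero path. Then $\min\Gamma(\Lambda)=d+\ell-1$.
\end{lemma}
\begin{proof}
Number the vertices so that $M_{1,\ell+1}$ is projective, and consider the ordered set
\begin{equation}\label{eq:short}
S_2\prec S_3\prec\cdots\prec S_d\prec M_{1,\ell+1}\prec M_{1,\ell}\prec\cdots\prec M_{1,2}.
\end{equation}
Any other brick is nonsimple and has top $S_i$ with $2\leq i\leq d$. If it is supported at $1$, then it has a submodule $M_{1,j}$; if not, its socle is $S_j$ with $i<j\leq d$. In either case, it cannot be inserted. Thus, $d+\ell-1\in\Gamma(\Lambda)$.

For the lower bound, restriction allows us to assume $\Lambda=\Nak(d,\ell)$. Given a maximal green sequence, we must find $\ell-1$ nonsimple labels. A step of the sequence can add to the support of the torsion class only the socle of its label. Hence, the last class $\cT$ without full support misses exactly one vertex $z$. Let $v\in\{z-1,\ldots,z-\ell+1\}$, so that $M_{v,v+\ell}\notin\cT$. If $S_v\in\cT$, then the step at which $M_{v,v+\ell}$ enters comes after $\cT$ and has a nonsimple label with top $S_v$. If $S_v\notin\cT$, then the step at which $v$ enters the support comes before $\cT$ and has a nonsimple label with socle $S_v$. These $\ell-1$ labels are distinct.
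\end{proof}

Say a thin cactus algebra $\Lambda$ is \dfn{separated} if every nonzero path that uses an arrow of a cycle stays within that cycle. For a cycle $\gamma$, let $\ell_\gamma$ be the smallest length of a path in $\gamma$ that is closed or is zero in $\Lambda$.

\begin{theorem}\label{thm:min}
If $\Lambda$ is a separated thin cactus algebra with $n$ simple modules, then
\[\Gamma(\Lambda)=\Big[\,n+\sum_{\gamma}(\ell_\gamma-1),\ \max_C b_\Lambda(C)\Big],\]
where $\gamma$ ranges over the cycles and $C$ over the cuts.
\end{theorem}
\begin{proof}
By \cref{thm:max}, only the lower endpoint remains, and we may assume $\Lambda=\overline\Lambda$. By restriction and \cref{lem:cycle}, every complete set contains at least $\ell_\gamma-1$ nonsimple bricks supported on each cycle $\gamma$. This proves the lower bound.

We construct a complete set attaining it by induction on the number of blocks. Remove a block that meets the rest of the quiver only at $e$, keeping the vertex $e$. Let $X'$ be a complete set of the desired size for the remaining quiver $Q'$. If the block is an arrow between $e$ and $x$, add $S_x$ at the beginning of $X'$ if $x$ is a source and at the end if $x$ is a sink. The result satisfies \cref{prop:complete}(c).

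Suppose the block is a cycle $\gamma$, and let $X''$ be the complete set \eqref{eq:short} for $\gamma$. Form $X$ by substituting the whole list $X''$ for $S_e$ in $X'$. It has the desired size. A nonzero map between a member of $X'\setminus\{S_e\}$ and a member of $X''$ has image $S_e$, so $X$ is ordered. Since $X$ contains both $X'$ and $X''$ as sublists, no brick supported on $Q'$ or on $\gamma$ can be inserted.

Any other string $P$ consists of a nontrivial string $P'$ in $Q'$ and a nontrivial string in $\gamma$, joined at $e$. As $\Lambda$ is separated, $e$ is a source or a sink of $P$. We treat the first case; the second is dual. Then $P'$ is a quotient of $P$, and $P$ has a simple submodule in $X''$. Take a filtration of $P'$ as in \cref{prop:complete}(c) for $X'$. It provides a submodule $M'$ and a quotient $M$ of $P'$, with $M\preceq M'$ in $X'$. If $M'$ is not supported at $e$, then it is a submodule of $P$, and the maps $M'\to P\to M$ prevent the insertion of $P$. Otherwise, $S_e$ is a proper quotient of $M'$, so $M\preceq M'\prec S_e$ in $X'$. Then $M$ precedes all of $X''$, including the simple submodule of $P$, and again $P$ cannot be inserted. Hence, $X$ is complete.
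\end{proof}

Every basic connected Nakayama algebra is a quotient of the path algebra of an oriented $n$-cycle. Its \dfn{Kupisch series} records the length $c_i$ of the projective cover of $S_i$. The linear Nakayama algebras are those in which some $c_i$ equals $1$.

\begin{corollary}\label{cor:Nakayama}
If $\Lambda$ is a Nakayama algebra with Kupisch series $(c_i)_{i\in\ZZ/n\ZZ}$, then
\[\Gamma(\Lambda)=\Big[\,n-1+\min\{n,c_1,\ldots,c_n\},\ \max_{j\in\ZZ/n\ZZ}\sum_{i=1}^n\min\{i,c_{j-i}\}\Big].\]
In particular, $\Gamma(\Nak(n,\ell))=[n+\ell-1,\,n\ell-\binom{\ell}{2}]$ for $1\leq\ell\leq n$.
\end{corollary}
\begin{proof}
The bricks are the uniserial modules of length at most $n$, so \cref{thm:min} applies. Exactly $\min\{i,c_{j-i}\}$ bricks have top $S_{j-i}$ and avoid the arrow from $j-1$ to $j$. (For a linear Nakayama algebra, the maximum occurs at the missing arrow and counts all bricks. The semisimple case $\ell=1$ is immediate.)
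\end{proof}

The quiver of a Brauer tree algebra has a vertex for each edge of a plane tree $G$. Apart from a possible loop, it is the union of one oriented cycle $\gamma_v$ of length $\deg(v)$ for each nonleaf vertex $v$ of $G$. Paths passing from one cycle to another are zero, and paths in $\gamma_v$ of length at most $\deg(v)$ are nonzero.

\begin{corollary}\label{cor:Brauer}
Let $\Lambda$ be a Brauer tree algebra with $n$ simple modules and arbitrary exceptional multiplicity. Then $\Gamma(\Lambda)=[2n-1,\max_C b_\Lambda(C)]$, and $\max_C b_\Lambda(C)\leq\binom{n+1}{2}$.
\end{corollary}
\begin{proof}
The sum of the closed paths going once around a given cycle is central and nilpotent, so it acts as zero on each brick (compare \cite{EJR}). The quotient by these elements is a string algebra in which no string repeats a vertex, so its indecomposable modules are thin \cite{BR}. Thus, \cref{thm:min} applies, and $n+\sum_v(\deg(v)-1)=2n-1$. A spanning tree of the quiver contains only $\binom{n+1}{2}$ paths.
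\end{proof}

Unlike the lower endpoint, the upper endpoint depends on the tree. For $n=6$, the star gives $[11,21]$, whereas the tree with three legs of length $2$ gives $[11,19]$.

\section{Completed Path Algebras}\label{sec:completed}

In this section, $Q$ is an arbitrary finite quiver, and $\widehat{\Bbbk Q}$ is its completed path algebra. For a closed path $\omega$ of positive length $|\omega|$, let $\mathbf d(\omega)$ be the vector that counts its visits to each vertex.

\begin{lemma}\label{lem:closed}
For every closed path $\omega$ of positive length, every complete set for $\widehat{\Bbbk Q}$ contains a brick whose dimension vector is proportional to $\mathbf d(\omega)$. In particular, every complete set for the oriented $n$-cycle contains a brick of length $n$.
\end{lemma}
\begin{proof}
Apply \cref{prop:complete}(c) to the uniserial module of the path $\omega^m$. Since the complete set is finite, for large $m$ there are $|\omega|$ consecutive factors equal to a single brick $M$. Together, they form a subquotient corresponding to $|\omega|\dim M$ consecutive vertices of $\omega^m$. Computing its dimension vector in two ways gives $|\omega|\,\underline{\dim}\,M=(\dim M)\,\mathbf d(\omega)$.
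\end{proof}

\begin{theorem}\label{thm:completed}
Let $Q$ have $n$ vertices and $c$ strongly connected components. Then $\widehat{\Bbbk Q}$ has a maximal green sequence if and only if each of these components is either a single vertex (with any number of loops) or an oriented cycle in which at most one arrow has been replaced by several parallel arrows. In this case, $\min\Gamma(\widehat{\Bbbk Q})=2n-c$.
\end{theorem}
\begin{proof}
Let $X$ be a complete set, and let $K$ be a component with $d\geq2$ vertices. If two simple cycles of $K$ had different vertex sets, then closed paths built from their powers would give infinitely many nonproportional vectors $\mathbf d(\omega)$, contrary to \cref{lem:closed}. So every simple cycle of $K$ visits all $d$ vertices, which means that $K$ is an oriented cycle, possibly with parallel arrows.

Suppose there are parallel arrows at two or more positions. For $\mu\in\Bbbk$, consider the representations of $K$ in which, at each such position, the second arrow acts as $\mu$ times the first and any further arrows act as zero. They form a copy of the module category of the oriented $d$-cycle. By restriction and \cref{lem:closed}, this category contains a member of $X$ of length $d$. Such a brick has nonzero maps at all positions but one, so it determines $\mu$. This contradicts the finiteness of $X$. Hence, the stated condition is necessary. By \cref{lem:cycle}, at least $2d-1$ members of $X$ are supported on $K$, so $|X|\geq2n-c$.

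Conversely, assume the condition holds. It suffices to find a complete set of size $2d-1$ for each component with $d$ vertices. Indeed, if we concatenate these sets so that arrows between components point from earlier to later components, then \cref{prop:complete}(c) holds. For $d=1$, we take the simple module. For $d\geq2$, number the vertices so that any parallel arrows go from $d$ to $1$, and take \eqref{eq:short} with $\ell=d$.

Let $N$ be a brick not in this list. If $N$ is not supported at $1$, then it is uniserial, with top $S_i$ and socle $S_j$ for some $2\leq i<j\leq d$, so it cannot be inserted. Otherwise, by nilpotence, some nonzero vector at $1$ is killed by all closed paths of positive length. It generates a submodule $M_{1,j}$. Thus, it suffices to show that $N$ maps onto one of $S_2,\ldots,S_d,M_{1,d+1}$. If it maps onto none of $S_2,\ldots,S_d$, then it is generated at $1$. It is then supported at $d$, since it would otherwise belong to the list. The quotient of $N$ by the submodule generated by the images of the arrows $d\to1$ is still supported at $d$, again by nilpotence. This quotient is a representation of $1\to\cdots\to d$ generated at $1$, so it has $M_{1,d+1}$ as a summand.
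\end{proof}

\section{Counting Shortest Chains}\label{sec:counting}

We now return to $\CTam$ and $\ATam$, with $n\geq2$ fixed. By a \dfn{segment}, we mean a module $M_{a,b}$ with $0\leq a<b\leq n$. Segments are the bricks of a linearly oriented quiver of type $A_n$, and
\begin{equation}\label{eq:segment}
\Hom(M_{a,b},M_{c,d})\neq0\quad\text{if and only if}\quad c\leq a<d\leq b.
\end{equation}

\begin{lemma}\label{lem:segments}
An ordered set $X$ of segments that contains all simple segments is complete for this quiver if and only if
\begin{equation}\label{eq:E}
M_{b,c}\prec M_{a,b}\text{ in }X\quad\text{implies}\quad M_{a,c}\in X.
\end{equation}
In this case, for each nonsimple $M_{a,c}\in X$, there exists $b$ with $M_{a,b},M_{b,c}\in X$.
\end{lemma}
\begin{proof}
Assume \eqref{eq:E}. Subdivide a segment into simple segments, and repeatedly merge two neighbors with $M_{b,c}\prec M_{a,b}$. The process ends with a filtration as in \cref{prop:complete}(c), so $X$ is complete. If the original segment lies in $X$, then this filtration must have a single factor because $X$ is ordered. The last merge then supplies $b$.

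Conversely, suppose $X$ is complete, $M_{b,c}\prec M_{a,b}$, and $M_{a,c}\notin X$. A filtration of $M_{a,c}$ gives $M_{a,x}\prec M_{y,c}$ in $X$ with $x\leq y$. By \eqref{eq:segment}, we have $M_{a,b}\preceq M_{a,x}$ if $x\leq b$, and $M_{b,c}\preceq M_{a,x}$ otherwise. Likewise, $M_{y,c}\preceq M_{b,c}$ if $b\leq y$, and $M_{y,c}\preceq M_{a,b}$ otherwise. Each of the cases $x\leq b\leq y$, $b<x$, and $y<b$ now gives a contradiction.
\end{proof}

For a binary tree $T$, let $e(T)$ be its number of linear extensions, and put $s_m=\sum_T e(T)^2$, where $T$ ranges over the binary trees with $m$ nodes. Thus, $s_m$ counts ordered pairs of sylvester-congruent permutations of $m$ letters. Removing the root gives
\[s_0=1,\qquad s_{m+1}=\sum_{i=0}^m\binom mi^2s_is_{m-i},\]
so $s_1,s_2,\ldots=1,2,8,52,504,\ldots$.

\begin{theorem}\label{thm:count}
The number of maximal chains of length $2n-1$ in $\CTam$ and the number of maximal chains of length $2n-2$ in $\ATam$ are both $n\,s_{n-1}$.
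\end{theorem}
\begin{proof}
The algebra $\Nak(n,n)$ has the same bricks as the completed path algebra of the cycle. By \cref{lem:closed}, each complete set contains a brick of length $n$, say $M_{0,n}$. Every brick that is not a segment has nonzero maps both to and from $M_{0,n}$. Hence, the brick of length $n$ is unique, and the complete sets containing $M_{0,n}$ are exactly the complete sets of segments containing $M_{0,n}$. We must show that $s_{n-1}$ of these have size $2n-1$.

Let $X$ be one of them. Repeatedly splitting $M_{0,n}$ by \cref{lem:segments} produces a full binary tree of $2n-1$ segments, which must be all of $X$. Let $T$ be the tree of its $n-1$ internal nodes. If $\nu=M_{a,c}\in T$ is split at $b$, write $\hi(\nu)=M_{a,b}$ and $\lo(\nu)=M_{b,c}$. We claim that, for any such tree, a total order on its $2n-1$ segments gives a complete set if and only if
\begin{enumerate}[(1)]
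\item $\lo(M_{0,n})\prec M_{0,n}\prec\hi(M_{0,n})$, and
\item $\lo(\nu')\prec\lo(\nu)$ and $\hi(\nu)\prec\hi(\nu')$ whenever $\nu'$ is a child of $\nu$ in $T$.
\end{enumerate}
Condition (1) is necessary by \eqref{eq:segment}. For (2), suppose $\nu'=\hi(\nu)$; the other case is symmetric. Then $\hi(\nu)\prec\hi(\nu')$ by \eqref{eq:segment}. The segments $\lo(\nu')$ and $\lo(\nu)$ are adjacent and their union is not in $X$, so $\lo(\nu')\prec\lo(\nu)$ by \eqref{eq:E}.

Conversely, (1) and (2) place every $\lo(\nu)$ before the root and every $\hi(\nu)$ after it. Any two segments in the tree are nested or disjoint. A nonzero map between distinct ones therefore goes from a segment onto a descendant of the form $\hi(\nu)$, or into a segment from a descendant of the form $\lo(\nu)$. The order respects both kinds of maps. Now consider adjacent segments $M_{a,b}$ and $M_{b,c}$ in the tree, and let $\nu$ be the node split at $b$. Then $M_{a,b}$ is $\hi(\nu)$ or $\lo(\nu')$, and $M_{b,c}$ is $\lo(\nu)$ or $\hi(\nu'')$, for some proper descendants $\nu',\nu''$ of $\nu$. Unless they are the two children of $\nu$, we have $M_{a,b}\prec M_{b,c}$. Thus, \eqref{eq:E} holds, and the claim follows.

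An order satisfying (1) and (2) amounts to two independent linear extensions of $T$, one for the segments $\lo(\nu)$ and one for the segments $\hi(\nu)$. This proves the formula for $\CTam$.

Restriction from $\Nak(n,n)$ to $\Nak(n,n-1)$ deletes the unique brick of length $n$. Every complete set for $\Nak(n,n-1)$ arises in this way, because it extends to a complete set for $\Nak(n,n)$. On sets of size $2n-1$, restriction is also injective. Indeed, the two bricks of maximal support that remain are the two children of the deleted root. The later one determines the top of the root, and the two are consecutive, which determines its position.
\end{proof}

Since $\sum_T e(T)=(n-1)!$, the value $n!$ is what one obtains on replacing $e(T)^2$ by $e(T)$. The two counts agree for $n\leq3$, and $n\,s_{n-1}>n!$ for all $n\geq4$. In fact, the Cauchy--Schwarz inequality gives $s_m\geq(m!)^2/4^m$, so $n\,s_{n-1}=(n!)^{2-o(1)}$.

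\section{Future Work}\label{sec:future}

\subsection{Nonseparated Algebras}
We have not determined $\min\Gamma(\Lambda)$ for all thin cactus algebras. The proof of \cref{thm:min} shows that $n+\sum_\gamma(\ell_\gamma-1)$ is always a lower bound, but it need not be attained. For the preprojective algebra of type $A_3$, this bound is $5$, while every maximal green sequence has length $6$.

\subsection{Brauer Graph Algebras}
It would be interesting to extend \cref{thm:count} to all Brauer trees and to extend \cref{cor:Brauer} to Brauer graphs with cycles.

\end{document}
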